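\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathcal{C}}
\newcommand*{\Hs}{\mathcal{H}}
\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\title[Maps preserving one Hilbert or Thompson distance]{Symmetric cones, maps preserving one Hilbert or Thompson distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The isometries of a symmetric cone for the Hilbert and Thompson metrics were determined by A.~Bosch\'e in \cite{bosche}. We show that, if the cone has no half-line factor, this description applies to every self-map that preserves a single distance. The map is not assumed to be continuous, measurable, injective or surjective, and the cone may be reducible. For the Thompson metric the condition on the cone is also necessary. For the Hilbert metric we show moreover that a continuous map preserving one distance is an isometry on every cone of dimension at least three, symmetric or not. This extends the classification of C.~Walsh in \cite{walsh18}.
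\end{abstract}
\maketitle

\section{Preliminaries}

All cones in this paper are open, convex, proper and finite dimensional. For $x$ in the closure of such a cone $\C$ and $y\in\C$ put $M(x,y)=\inf\{t>0\mid ty-x\in\C\}$. The Thompson metric on $\C$ and the Hilbert metric on its set of rays are
\[
d_T(x,y)=\log\max\big(M(x,y),M(y,x)\big),\qquad d_H(x,y)=\log\big(M(x,y)M(y,x)\big).
\]
A symmetric cone is the interior of the set of squares of a euclidean Jordan algebra $J$, see \cite{fk}. We write $e$ for the unit, $(x,y)=\Tr(xy)$ for the scalar product and $J=J_1\times\cdots\times J_s$ for the decomposition into simple factors. A factor of rank one is called a half-line factor.

Following the work of Moln\'ar \cite{molnar} on positive operators, Bosch\'e \cite{bosche} proved that the isometries of a symmetric cone are generated by its linear automorphism group $\Aut(\C)$ together with the inversion (for $d_H$) or the inversions of the factors (for $d_T$). The surjective isometries have since been found for all finite dimensional cones \cite{walsh18} and for JB-algebras \cite{lrw,rw}, and Hatori \cite{hatori} treats isometries between open subsets of JB-cones. These results all assume that every distance is preserved. We ask for much less.

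\begin{defi}
Let $\rho>0$. A map $f$ between metric spaces preserves the distance $\rho$ if $f(x)$ and $f(y)$ are at distance $\rho$ whenever $x$ and $y$ are.
\end{defi}

\begin{thm}\label{thm:A}
Let $\C$ be a symmetric cone without half-line factor and let $\rho>0$. Let $X$ be either $\C$ with the Thompson metric or its set of rays with the Hilbert metric. Then every map $X\to X$ that preserves the distance $\rho$ is a surjective isometry.
\end{thm}

\begin{thm}\label{thm:B}
Let $\C$ and $\C'$ be any two cones of the same dimension, at least three, and let $\rho>0$. Then every continuous map from the rays of $\C$ to the rays of $\C'$ that preserves the Hilbert distance $\rho$ is a surjective isometry.
\end{thm}

The model for Theorem \ref{thm:A} is the theorem of Beckman and Quarles \cite{bq} on euclidean spaces. Two cases of the Hilbert metric were known without continuity: the Lorentz cones, which give hyperbolic space \cite{kuz}, and the cone over a triangle, which gives a normed plane covered by \cite{geher}. Andreev \cite{andreev} treats bijections preserving a distance in both directions on a class of Busemann spaces. Those spaces are uniquely geodesic, which ours are not in general.

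From now on $X$ is one of the spaces in the two theorems, $n\geq2$ is its dimension, and $d$ is its metric \emph{divided by $\rho$}. We write $B(x,r)$ for open balls, $B(x)=B(x,1)$, and $S(x)$ for the unit sphere about $x$. A pair of points at distance $1$ is an \emph{edge}, its points are \emph{neighbours}, and a map sending edges to edges is a \emph{homomorphism}.

Through each $x$ pass unit speed geodesic lines $c_v$, $v\in S^{n-1}$, with $c_{-v}(t)=c_v(-t)$, which give polar coordinates about $x$. They are the Riemannian geodesics in Theorem \ref{thm:A} (see \cite[\S2]{bosche}) and the straight lines in Theorem \ref{thm:B}.

\begin{lemma}\label{lem:walk}
If $f$ is a homomorphism, $m\geq2$ is an integer and $d(x,y)\leq m$, then $d(fx,fy)\leq m$. In particular $d(fx,fy)\leq d(x,y)+2$ for all $x,y$.
\end{lemma}
\begin{proof}
On the connected set $S(x)$ the function $d(\cdot,y)$ takes the values $|d(x,y)-1|$ and $d(x,y)+1$. If $m=2$ it therefore takes the value $1$. By induction on $m$, the points $x$ and $y$ are joined by a walk of $m$ edges.
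\end{proof}

\begin{lemma}\label{lem:degree}
Let $F:X\to\R^n$ be continuous, with $F(x)\neq F(y)$ for every edge $(x,y)$. Then the degree of $F|_{B(x)}$ at $F(x)$ is odd for every $x$.
\end{lemma}
\begin{proof}
The maps $v\mapsto F(c_v(\frac{t+1}2))-F(c_v(\frac{t-1}2))$, $0\leq t\leq1$, do not vanish on $S^{n-1}$. The map for $t=0$ is odd, so it has odd winding number by Borsuk's theorem. For $t=1$ the winding number is the degree in question.
\end{proof}

Until the end of Section \ref{sec:sym} we are in the setting of Theorem \ref{thm:A}. For the Hilbert metric we identify $X$ with $\{\det=1\}$, and an element of $\C$ stands for its multiple of determinant one. We use the following standard facts \cite{fk}.

The identity component $G$ of the stabiliser of $X$ in $\Aut(\C)$ acts transitively and isometrically on $X$, and $G=Z\times G_1\times\cdots\times G_s$. Here $Z$ is a vector group, possibly trivial, acting by positive scalars on each $J_j$. The group $G_j$ is simple and is transitive on the symmetric space $X_j$ of positive elements of $J_j$ of determinant one. The stabiliser of $e$ is a compact connected group $K=K_1\times\cdots\times K_s$, and $K_j$ acts irreducibly on the trace zero part of $J_j$, which has dimension at least two. The Iwasawa decomposition gives a solvable subgroup $T\supset Z$ of $G$ that acts simply transitively on $X$.

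Every pair of points can be written $(ge,g\exp u)$ with $g\in G$. Its distance is $|u|/\rho$, where $|u|$ is the largest modulus of an eigenvalue (Thompson) or the diameter of the spectrum (Hilbert). Let $\bar u$ be the orthogonal projection of $u$ onto the center of $J$. Thus $\bar u_j$ is $e_j$ times the mean of the eigenvalues of $u_j$.

\begin{defi}
The pair $(ge,g\exp u)$ is \emph{central in $j$} if $u_j=\bar u_j$, that is, if the $j$-th components of its two points are proportional. A point $y$ is central in $j$ if $(e,y)$ is. An edge is \emph{vertical} if $|\bar u|=|u|$.
\end{defi}

\begin{lemma}\label{lem:span}
Let $a\in G$ and suppose that $ae$ is not central in $j$. Then $\mathfrak k_j$ and the spaces $\Ad(ka)\mathfrak k_j$, $k\in K$, span $\mathfrak g_j$.
\end{lemma}
\begin{proof}
The only fixed point of $K_j$ in $X_j$ is $e_j$, so $\Ad(a)\mathfrak k_j\neq\mathfrak k_j$. The span is $K$-invariant, and $\mathfrak g_j/\mathfrak k_j$ is irreducible.
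\end{proof}

\section{Homomorphisms fixing the identity}

A finite graph retracts onto a subgraph all of whose endomorphisms are bijective, its core \cite{hn}. The semigroup method of Ellis \cite{ellis69} gives such a retraction $R$ for $X$. Most of our work will consist in showing that $R$ is the identity.

\begin{prop}\label{prop:core}
There is a homomorphism $R:X\to X$ with $R(e)=e$ and $R\circ R=R$, whose image $Y$ has the following properties for every homomorphism $f:X\to X$.
\begin{enumerate}
\item There is a homomorphism $h$ such that $hf$ is the identity on $Y$.
\item The map $Rf$ restricts to a bijection of $Y$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:walk}, the semigroup $\mathcal S$ of homomorphisms fixing $e$ is compact for pointwise convergence. The maps $f\mapsto f\circ h$ are continuous. Hence $\mathcal S$ has a minimal closed left ideal, and by the Ellis--Numakura lemma this ideal contains an idempotent $R$.

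Given $f$, choose $g\in G$ with $gf(e)=e$. The closed left ideal $\mathcal SgfR$ lies in the minimal one, so it contains $R$. This proves (1). Now apply (1) to $Rf$. The resulting map $Rh|_Y$ is a left inverse of $Rf|_Y$, and it is itself injective by (1). This proves (2).
\end{proof}

We fix $R$ and $Y$ and we put
\[
Z_0=\{z\in Z\mid R\circ z=R\},\qquad \Pi=\{(gy,gy')\mid g\in G,\ y,y'\in Y\}.
\]

\begin{lemma}\label{lem:prim}
If $R(gb)=R(ge)$ for all $g\in G$, then $b\in Z_0e$.
\end{lemma}
\begin{proof}
The elements $a\in G$ such that $R(gae)=R(ge)$ for all $g$ form a subgroup containing $K$. If $b$ is not central in some $j$, this subgroup contains $G_j$ by Lemma \ref{lem:span}. This is absurd because $G_je$ contains neighbours of $e$. So $b=ze$ with $z\in Z$, and then $z\in Z_0$.
\end{proof}

\begin{lemma}\label{lem:gap}
If $(x,w)\in\Pi$, $R(x')=R(x)$ and $d(x',w)\leq2$, then $d(x,w)\leq2$.
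\end{lemma}
\begin{proof}
Write $(x,w)=(gy,gy')$ with $y,y'\in Y$. Lemma \ref{lem:walk} gives $d(Rgy,Rgy')\leq2$. Apply to this pair a homomorphism $h$ such that $hRg$ is the identity on $Y$.
\end{proof}

It follows that $R$ is injective as soon as $\Pi$ is dense in $X\times X$. To prove density we construct a measurable homomorphism whose pairs of values lie in $\overline\Pi$, and then show that it is onto.

\section{Construction of a measurable homomorphism}

Arbitrary colourings were turned into measurable ones in \cite{openai} for the euclidean plane and in \cite{hyp} for the hyperbolic plane, by projecting onto the continuous vectors of a representation. We follow that strategy. In particular the use of square roots of spectral measures is taken from \cite{hyp}. Put
\[
\Sigma=\{t\in T\mid d(e,te)=1\}.
\]

\begin{lemma}\label{lem:section}
A dense subset of $\Sigma$ is covered by open pieces $\sigma(O)$ of the following kind. There is a closed normal subgroup $N\cong\R$ of $T$, on which $T$ acts by a non-trivial character. The set $O$ is open and connected in $T/N$, and $\sigma:O\to T$ is an analytic section. Finally the tangent spaces of $\sigma(O)$, left translated to the identity, are not all equal.
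\end{lemma}
\begin{proof}
For $x$ in a dense open subset of $S(e)$, the distance $d(e,x)$ is given by one simple eigenvalue of $x$ (Thompson) or by two (Hilbert). Let $c_+$ and $c_-$ be the idempotents of the largest and smallest eigenvalues. Put accordingly $c(x)=c_+$, $-c_-$ or $c_+-c_-$. Any $\xi\in\mathfrak g$ is the sum of a derivation and of the multiplication by $\xi e$. Since automorphisms of $J$ preserve the spectrum, we get
\begin{equation}\label{eq:der}
\rho\,\frac{d}{d\tau}\Big|_{\tau=0}d\big(e,\exp(\tau\xi)x\big)=(\xi e,c(x)).
\end{equation}

As no factor has rank one, some component $c(x)_j$ is not a multiple of $e_j$. Take $\xi\neq0$ in the highest root space of $\mathfrak g_j$. Then $N=\exp\R\xi$ is normal in $T$, and $T$ acts on it through the highest root. The vector $\xi e\in J_j$ is non-zero and has trace zero. By irreducibility and analyticity, $(\xi e,kc(x))\neq0$ for a dense set of $k\in K$. At the corresponding points $kx$, the analytic hypersurface $\Sigma$ is transverse to the cosets of $N$, so it is locally the image of a section.

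Finally $d(e,t\exp(\tau\zeta)e)=d(e,\exp(-\tau\zeta)t^{-1}e)$. By \eqref{eq:der}, the left translated tangent space at $t$ is therefore $\{\zeta\in\mathfrak t\mid(\zeta e,c(t^{-1}e))=0\}$. When $t$ runs over an open subset of $\Sigma$, the point $t^{-1}e$ covers an open piece of a $K$-orbit, and along such a piece this hyperplane varies.
\end{proof}

Let $\pi$ be a representation of $T$ by isometries of a Hilbert space $\Hs$, with no continuity assumption. A vector $v$ is \emph{continuous} if $t\mapsto\pi(t)v$ is. The continuous vectors form a closed invariant subspace, and we write $P$ for the orthogonal projection onto it. The projection onto any closed invariant subspace preserves continuity, so it commutes with $P$.

\begin{prop}\label{prop:mix}
If $\ip{v}{\pi(t)w}$ is constant on $\Sigma$, then $\ip{Pv}{\pi(t)Pw}$ is equal to the same constant on $\Sigma$.
\end{prop}
\begin{proof}
We may assume that $\Hs$ is complex. Take a piece $\sigma(O)$ as in Lemma \ref{lem:section} and put $Q=T/N$. By the Hahn--Banach theorem, the right Haar integral of $Q$ has positive linear extensions to all bounded functions with compact support. These extensions form a compact convex set and $Q$ is solvable, so one of them, $\int\cdot\,dm$, is right invariant. For a continuous $\theta\geq0$ with compact support in $O$, define weakly
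\[
A=\int\theta(q)\,\pi(\sigma(q))\,dm(q).
\]
It is enough to show that $A=AP$. Indeed, the continuous function $\ip{Pv}{\pi(\sigma(q))Pw}$ then has the same integral as the constant against every $\theta$, and the pieces are dense in $\Sigma$.

Let $\widehat N$ be the compact dual of the \emph{discrete} group $N$, and let $\mu_v$ be the spectral measure of $v$ on $\widehat N$. The action of $T$ on $\widehat N$ preserves the Haar measure $\lambda$ and the $\lambda$-null subgroup $\widehat N_c$ of continuous characters. So $\ker P$ is the orthogonal sum of three invariant subspaces $\Hs_1$, $\Hs_2$, $\Hs_3$, on which $\mu_v$ is respectively carried by $\widehat N_c$, absolutely continuous with respect to $\lambda$, or singular with respect to $\lambda$ and zero on $\widehat N_c$. Both $A$ and $A^*$ preserve these subspaces, and we show that they vanish on each.

\smallskip\noindent\textbf{Case one:} $v\in\Hs_1$. The vector $v$ is then continuous for $N$. For $t$ near $1$, with image $\bar t$ in $Q$, write $\sigma(q)t=\nu(q,t)\sigma(q\bar t)$. Here $\nu(q,t)\in N$ tends to $1$ with $t$, uniformly on the support of $\theta$. By right invariance,
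\[
\pi(t^{-1})A^*v=\int\theta(q)\,\pi(\sigma(q\bar t)^{-1})\,\pi(\nu(q,t)^{-1})v\,dm(q)\longrightarrow A^*v
\]
in norm as $t\to1$. So $A^*v$ is continuous. It also lies in $\ker P$, hence it is zero.

\smallskip\noindent\textbf{Case two:} $v\in\Hs_2$. By density we may assume $\|v\|=1$ and $\mu_v\leq c\lambda$. The function $p(t)=\ip{\pi(t)v}{v}$ then satisfies $\sum_{\nu\in N}|p(t\nu)|^2\leq c$ for every $t$. By right invariance in each variable, as $u\to1$ in $Q$ we have
\begin{equation}\label{eq:square}
\|A^*v\|^2=\iint\theta(q)\theta(q')\,p\big(\sigma(q'u)\sigma(qu)^{-1}\big)\,dm(q)\,dm(q')+o(1).
\end{equation}
By the last assertion of Lemma \ref{lem:section}, there is a one-parameter subgroup $u(\tau)$ of $Q$ such that the derivative of $\sigma(q)^{-1}\sigma(qu(\tau))$ at $\tau=0$ depends on $q$. Given $L$, take $u_i=u(\tau_i)$ with $\tau_1,\ldots,\tau_L$ distinct and very small. For $i\neq l$ the analytic map $q\mapsto\sigma(qu_i)^{-1}\sigma(qu_l)$ is then non-constant on a fixed connected neighbourhood of the support of $\theta$.

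Hence, outside a Borel null set of pairs $(q,q')$, the $L$ elements $\sigma(q'u_i)\sigma(qu_i)^{-1}$ are distinct. They lie in one coset of $N$. Averaging \eqref{eq:square} over the $u_i$ gives $\|A^*v\|^2\leq(c/L)^{1/2}+o(1)$, so $A^*v=0$.

\smallskip\noindent\textbf{Case three:} $v,w\in\Hs_3$. Consider the real Hilbert space of half-densities on $\widehat N$. It is spanned by the square roots of the finite positive Radon measures, with $\ip{\sqrt\mu}{\sqrt{\mu'}}=\int\sqrt{d\mu\,d\mu'}$. The group $Q$ acts on it by isometries $V(q)$, and the Cauchy--Schwarz inequality for spectral measures gives
\[
|\ip{v}{\pi(\sigma(q))w}|\leq\ip{\sqrt{\mu_v}}{V(q)\sqrt{\mu_w}}.
\]
Thus $|\ip{v}{Aw}|\leq\ip{\psi}{\sqrt{\mu_w}}$, where $\psi=\int\theta(q)V(q^{-1})\sqrt{\mu_v}\,dm(q)$.

As in the first case, $\psi$ is continuous for $V$. Since $Q$ acts on $N$ by all positive dilations, the Fourier transform of the measure $\psi^2$ is continuous on $\R\setminus\{0\}$. A measurable positive definite function on $\R$ is the sum of a continuous one and of one that vanishes almost everywhere \cite{crum}. Here the second summand must vanish off $0$. So $\psi^2$ is the sum of a measure carried by $\widehat N_c$ and a multiple of $\lambda$. It is therefore singular to $\mu_w$, and $\ip{v}{Aw}=0$.
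\end{proof}

\begin{prop}\label{prop:transfer}
The group $Z_0$ is discrete, and there is a Lebesgue measurable homomorphism $f:X\to X$ with $f(X)\times f(X)\subset\overline\Pi$.
\end{prop}
\begin{proof}
Fix a right invariant mean on the discrete solvable group $T$. For bounded maps $\phi,\phi'$ from $T$ to the real space $L^2(G)$, let $\ip{\phi}{\phi'}$ be the mean of $g\mapsto\ip{\phi(g)}{\phi'(g)}$. The associated Hilbert space $\Hs$ is a Hilbert lattice, so it is some $L^2(\Omega)$ by Kakutani's theorem. The group $T$ acts on it by the lattice isometries $(\pi(t)\phi)(g)=\phi(gt)$. The projection $P$ is positive: if $\phi\geq0$, then $|P\phi|$ is continuous and is at least as close to $\phi$ as $P\phi$ is.

For a non-empty bounded open set $U\subset X$, let $\phi_U(g)$ be the indicator function of $\{\gamma\in G\mid\gamma R(ge)\in U\}$. Its norm is positive and independent of $g$, because $G$ is unimodular. The following properties are immediate from the definition and Lemma \ref{lem:walk}.
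\begin{enumerate}
\item[(a)] If $U\times U'$ contains no edge, then $\ip{\phi_U}{\pi(t)\phi_{U'}}=0$ for $t\in\Sigma$.
\item[(b)] If $U\times U'$ misses $\Pi$, the same holds for all $t\in T$.
\item[(c)] If $U_1,\ldots,U_l$ cover the closed $(d(e,te)+2)$-neighbourhood of $U$, then $\phi_U\leq\sum_i\pi(t)\phi_{U_i}$.
\item[(d)] If $z\in Z_0$, then $\pi(z)\phi_U=\phi_U$.
\end{enumerate}
The vectors $\psi_U=P\phi_U\geq0$ have the same four properties. For (a) this is Proposition \ref{prop:mix}. For (b) it holds because $P$ preserves closed invariant subspaces, and for (c) and (d) because $P$ is positive and commutes with $\pi$. Moreover $\psi_U\neq0$, again by Proposition \ref{prop:mix}, since $\ip{\phi_U}{\pi(t)\phi_{U'}}=\|\phi_U\|^2$ on $\Sigma$ when $U'$ is large.

If $Z_0$ were not discrete, its closure would contain a one-parameter group, and hence some $z\in\Sigma$. For small $U$, (a) and (d) would give $\|\psi_U\|^2=\ip{\psi_U}{\pi(z)\psi_U}=0$. So $Z_0$ is discrete.

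Now let $U$ run over a countable base of $X$, fix one of its members $U_0$, and fix a countable dense set $\Sigma_0\subset\Sigma$. By continuity, $(\pi(t)\psi_U)(\omega)$ has a version that is measurable on $T\times\Omega$. By Fubini's theorem there is an $\omega$ with $\psi_{U_0}(\omega)>0$ for which the sets $E_U=\{te\mid(\pi(t)\psi_U)(\omega)>0\}$ behave as follows.
\begin{itemize}
\item In case (a), $\{t\mid te\in E_U,\ tt_0e\in E_{U'}\}$ is null for each $t_0\in\Sigma_0$.
\item In case (b), one of $E_U$ and $E_{U'}$ is null.
\item By (c), almost every $x$ lies in $E_U$ for arbitrarily small sets $U$, all contained in a bounded set depending on $x$.
\end{itemize}
Replace each $E_U$ by the Borel set of its density points. Then in case (a) no edge $(te,tt_1e)$ joins $E_U$ to $E_{U'}$. Indeed, for $t_0\in\Sigma_0$ within $\varepsilon$ of $t_1$, the map $t'e\mapsto t't_0e$ is uniformly bi-Lipschitz and sends $B(te,\varepsilon)$ into a ball of radius $O(\varepsilon)$ about $tt_1e$. For small $\varepsilon$ it would send a subset of $E_U$ of positive measure into $E_{U'}$.

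Let $F(x)$ be the set of points each of whose neighbourhoods contains some $U$ with $x\in E_U$. It is non-empty for almost every $x$ and its graph is Borel, so it has a measurable selection $f_0$. On its conull domain, $f_0$ sends edges to edges and all pairs into $\overline\Pi$.

Finally put $f(x)=\lim f_0(gx)$, the limit being along an ultrafilter on $G$ that contains every set of density one at the identity. It equals $f_0(x)$ wherever $f_0$ is approximately continuous, so almost everywhere. It exists at every other point, since such a point is joined to one of these by a walk. The map $f$ has the required properties.
\end{proof}

\section{More on measurable homomorphisms}

Let $\bar X=X/Z_0$, with the quotient metric $\bar d$. Two of its points are neighbours if they have lifts that are. This relation is closed and $G$-invariant. The map $R$ factors through a homomorphism $\bar X\to Y$, so no point is its own neighbour. In this section we prove that measurable homomorphisms $X\to\bar X$ are continuous. The starting point is that a homomorphism cannot be modified at a single point.

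\begin{lemma}\label{lem:det}
For every $\eta>0$ there are $\delta>0$ and a finite set $F\subset X$ containing $e$ with the following property. If $h:F\to\bar X$ is a homomorphism and $\bar d(h(e),b)\geq\eta$, then for some $y\in F\cap S(e)$ all neighbours of $h(y)$ are at distance at least $\delta$ from $b$.
\end{lemma}
\begin{proof}
Otherwise choose a counterexample for each $(F,\delta)$, normalised by $G$ so that $h(e)$ is the class of $e$. Pass to the limit along an ultrafilter as $F$ increases and $\delta\to0$. The limits exist because every point is joined to $e$ by a walk. We obtain a homomorphism $h:X\to\bar X$ and a point $b\neq h(e)$ that is a neighbour of all of $h(S(e))$.

Changing the value at $e$ to $b$ gives a second homomorphism $h'$. For $g\in G$, the maps $Rgh$ and $Rgh'$ are bijections of $Y$ by Proposition \ref{prop:core}. They agree off $e$, so they agree at $e$. This contradicts Lemma \ref{lem:prim}.
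\end{proof}

\begin{lemma}\label{lem:approx}
If a measurable homomorphism $f:X\to\bar X$ has an approximate limit $b$ at $x_0$, then it is continuous at $x_0$.
\end{lemma}
\begin{proof}
Put $E_\eta=\{x\mid\bar d(f(x),b)\geq\eta\}$. Let Lemma \ref{lem:det} give $(F,\delta)$ for $\eta$, and $(F',\delta')$ for $\delta$. Thus $ge\in E_\eta$ implies $S(gy)\subset E_\delta$ for some $y\in F\cap S(e)$, and $ge\in E_\delta$ implies $S(gy')\subset E_{\delta'}$ for some $y'\in F'\cap S(e)$. We show that $E_{\delta'}$ fills a fixed proportion of every sufficiently small ball centered in $E_\eta$. It follows that $x_0$ is not in the closure of $E_\eta$.

For each $y=\exp u\in F\cap S(e)$ there is a one-parameter subgroup $\gamma_t$ of $G$ such that $\gamma_te\in S(y)$ for small $t\geq0$, and such that no component $v_j$ of the velocity $v$ of $\gamma_te$ at $t=0$ is a multiple of $e_j$. We define it factor by factor. If $y$ is not central in $j$, take a subgroup of $G_j$ that fixes $y_j$ and moves $e_j$. If $y$ is central in $j$, move one eigenvalue of $e_j$. Since $J_j$ has rank at least two, one of the two directions leaves the distance to $y$ unchanged.

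Each $y'\in F'\cap S(e)$ gives a smooth function $\ell\leq d(\cdot,y')$ with $\ell(e)=1$, namely
\[
\ell(x)=\pm\frac1\rho\log\frac{(x,c)}{(y',c)}\qquad\text{or}\qquad\ell(x)=\frac1\rho\log\frac{(x,c)(y',c')}{(x,c')(y',c)}
\]
for suitable members $c,c'$ of a Jordan frame of $y'$. By irreducibility, the derivative of $\ell\circ k^{-1}$ at $e$ in the direction $v$ is a non-constant analytic function of $k\in K$. Fix $k$, depending on $y$, for which it is non-zero for every $y'$. There is then a constant $L$ such that, for small $\varepsilon$, every $w\in B(ky')\cap B(e,\varepsilon)$ satisfies $\gamma_\tau w\in S(ky')$ for some $|\tau|\leq L\varepsilon$.

Let now $ge\in E_\eta$, and choose $y$ with $S(gy)\subset E_\delta$. For $0\leq t\leq\varepsilon$ we have $g\gamma_tke\in E_\delta$. Hence a single $y'$ satisfies $S(g\gamma_tky')\subset E_{\delta'}$ for a set of $t$ of outer measure at least $\varepsilon/|F'|$. For every $w\in B(ky')\cap B(e,\varepsilon)$, the set
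\[
\{t\mid |t|\leq(L+1)\varepsilon,\ g\gamma_tw\in E_{\delta'}\}
\]
therefore has outer measure at least $\varepsilon/|F'|$. These points $w$ fill a ball of radius $\varepsilon/2$. By Fubini's theorem, $E_{\delta'}$ has volume at least a constant times $\varepsilon^n$ in a ball of radius $O(\varepsilon)$ about $ge$. All constants are independent of $g$.
\end{proof}

We now place a finite configuration at a point of discontinuity, in the spirit of Falconer \cite{falconer}. Vertical edges cannot be put in general position by rotations, and they need a separate treatment.

\begin{prop}\label{prop:cont}
Every measurable homomorphism $f:X\to\bar X$ is continuous.
\end{prop}
\begin{proof}
By Lemma \ref{lem:approx} the set $D$ of discontinuities is null. Suppose that it is not empty. Let $\Cl(x)$ be the set of limits of $f(x_m)$ for sequences $x_m\to x$ outside $D$. It has closed graph and is locally bounded. By Lemma \ref{lem:approx} it is a single point exactly when $x\notin D$. So $D$ is the union of the closed sets $D_m=\{\diam\Cl\geq1/m\}$. Let $F_\infty$ be the union of the finite sets given by Lemma \ref{lem:det} for $\eta=1,\frac12,\frac13,\ldots$

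\smallskip\noindent\textbf{Step one: general position.} Consider maps
\[
g(\mathbf k)=a_0k_0a_1k_1\cdots a_lk_l,\qquad\mathbf k=(k_0,\ldots,k_l)\in K^{l+1},
\]
with fixed $a_i\in G$, such that $g(\mathbf k)e\in D$ on a non-empty open set. There are such maps with $l=0$. Let $l_j$ be the number of $i\geq1$ for which $a_ie$ is not central in $j$, and choose the map so that $\sum_j\min(l_j,n)$ is maximal. Put $I=\{j\mid l_j\geq n\}$ and $G_I=\prod_{j\in I}G_j$.

The differential of the $G_j$-component of $g$, right translated to the identity, has image $\sum_i\Ad(a_0k_0\cdots a_i)\mathfrak k_j$. By Lemma \ref{lem:span}, each of the $l_j$ non-central steps enlarges the partial sum for a suitable $k_{i-1}$, until it is $\mathfrak g_j$. So for $j\in I$ this component is a submersion on a dense open set.

If $y$ is not central in some $j\notin I$, the closed sets $\{\mathbf k\mid g(\mathbf k)y\in D_m\}$ have empty interior. Otherwise we could add a step $a_{l+1}$ with $a_{l+1}e=y$, against maximality.

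By Baire's theorem we can choose $\mathbf k$ with $g(\mathbf k)e\in D$ that lies in the dense open sets above, and outside these closed sets for all $y\in F_\infty$. We can also keep it off the boundaries of the closed sets $\{\mathbf k\mid\Cl(g(\mathbf k)y)\cap\overline U\neq\emptyset\}$, where $y\in F_\infty$ and $U$ runs over a countable base of bounded sets. Replacing $f$ by $f\circ g(\mathbf k)$, we have $e\in D$, and for $y\in F_\infty$:
\begin{enumerate}
\item if $y$ is not central in some $j\notin I$, then $y\notin D$;
\item every neighbourhood of a point of $\Cl(y)$ meets $\Cl(y')$ for all $y'\in G_Iy$ close enough to $y$.
\end{enumerate}

\smallskip\noindent\textbf{Step two: edges that are not vertical.} Let $(y,w)$ be such an edge in $F_\infty$. We claim that any $b\in\Cl(y)$ and $b'\in\Cl(w)$ are neighbours. This holds for every edge of $X$ with an end outside $D$, as one sees by moving the edge with elements of $G$ that tend to $1$.

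By (1) we may therefore assume that $(y,w)=(ge,g\exp u)$ is central in all $j\notin I$. The curve $y_\tau=g\exp(\tau(u-\bar u))$ then lies in $G_Iy$. The function $d(y_\tau,w)=|u-\tau(u-\bar u)|/\rho$ is convex, equals $1$ at $\tau=0$ and is smaller at $\tau=1$. So it crosses the value $1$ at $\tau=0$. Take $w'\notin D$ close to $w$ with $f(w')$ close to $b'$. Then $(y_\tau,w')$ is an edge for some small $\tau$. By (2), $\Cl(y_\tau)$ contains a point close to $b$, and that point is a neighbour of $f(w')$. The claim follows.

\smallskip\noindent\textbf{Step three: vertical edges.} Arbitrarily close to $e$ there are two points outside $D$ whose images are a fixed distance apart. By the spectral theorem, they are joined by a short chain with a bounded number of links, each of which adds a real multiple of a primitive idempotent. After moving the chain slightly by an element of $G$, it avoids $D$. Then $f$ jumps by a fixed amount across one link.

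We thus obtain $\eta\in\{1,\frac12,\ldots\}$, an index $j$, elements $g_m\to1$ of $G$, primitive idempotents $c_m\in J_j$ and positive numbers $\varepsilon_m\to0$, such that $g_me$ and $g_m(e+\varepsilon_mc_m)$ lie outside $D$ and have images more than $\eta$ apart. Let $F\subset F_\infty$ be the finite set attached to $\eta$.

Put $\tau_m=\sqrt{\varepsilon_m}$ and $\kappa_m(\exp u)=\exp((1-\tau_m)u+\tau_m\bar u)$. For $y\in F$ let $p_m(y)=\kappa_m(y)$, with one exception: if $y_j=\mu e_j$ with $\mu<1$, we replace the $j$-th component by $\mu(e_j+\varepsilon_mc_m)$. Let $p'_m$ agree with $p_m$, except that $p'_m(e)=e+\varepsilon_mc_m$.

We claim that for large $m$ both maps send each vertical edge $(y,w)$ of $F$ to an edge. The distance is computed from the numbers $\alpha_i=\log M(w_i,y_i)$ and $\alpha'_i=\log M(y_i,w_i)$. Call $\alpha_i$ \emph{active} if it equals $\rho$ (Thompson) or $\max_l\alpha_l$ (Hilbert), and similarly for $\alpha'_i$. Active numbers are positive; in the Hilbert case this is because $\det y=\det w$. Since the edge is vertical, each maximum that determines the distance is attained in a factor in which the edge is central. The perturbations tend to zero, so by symmetry it is enough to prove two facts about an active $\alpha_i$.

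\emph{If the edge is not central in $i$, then $\alpha_i$ decreases.} The power $x\mapsto x^{1-\tau_m}$ preserves the order (the L\"owner--Heinz inequality). Hence $\kappa_m$ replaces $\alpha_i$ by at most $(1-\tau_m)\alpha_i+\tau_m\bar\alpha_i$, where $\bar\alpha_i=\log(\det w_i/\det y_i)/\operatorname{rank}J_i<\alpha_i$. The other modifications add at most $\varepsilon_m=o(\tau_m)$.

\emph{If the edge is central in $i$, then $\alpha_i$ is unchanged.} The map $\kappa_m$ is homogeneous in each factor, so only the case $i=j$, $y_j=\mu e_j$, $w_j=\mu'e_j$ needs attention. Here $\mu<\mu'$. The new components are $\mu(e_j+\beta c_m)$ and $\mu'(e_j+\beta'c_m)$ with $\beta\geq\beta'\geq0$. Since $J_j$ has rank at least two, $M(e_j+\beta'c_m,e_j+\beta c_m)=1$. This proves the claim.

Move $g_m$ slightly so that $g_mp_m(F)$ and $g_mp'_m(F)$ avoid $D$. Along a subsequence, $fg_mp_m$ and $fg_mp'_m$ converge to maps $h,h':F\to\bar X$ whose values at each $y$ lie in $\Cl(y)$. They preserve vertical edges by the claim, and the other edges by Step two. They agree off $e$, while $\bar d(h(e),h'(e))\geq\eta$. This contradicts Lemma \ref{lem:det}.
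\end{proof}

\section{Case of a symmetric cone}\label{sec:sym}

\begin{prop}\label{prop:auto}
Every homomorphism $X\to X$ is bijective, and its inverse is a homomorphism.
\end{prop}
\begin{proof}
Let $f$ be given by Proposition \ref{prop:transfer} and put $W=f(X)$. The induced map $\bar f:X\to\bar X$ is continuous by Proposition \ref{prop:cont}. The space $\bar X$ is the product of a torus and a euclidean space of positive dimension, so it is homeomorphic to an open subset of $\R^n$. The $\bar d$-lengths of its edges have a lower bound $c>0$. By Lemma \ref{lem:degree}, the image of $\bar f$ contains the ball of radius $c$ about each of its points. Hence $Z_0W=X$.

Let $\Gamma$ be the set of pairs $(x,w)$ such that $d(x,w)<2$, and $d(x,zw)>2$ for all $z\neq1$ in $Z_0$. It is open, symmetric and $G$-invariant. It is not empty. Indeed, choose $u$ with $|u|=(2-\varepsilon)\rho$ having the same two eigenvalues in every factor, opposite ones in the Thompson case. Then $d(e,z\exp u)=2-\varepsilon+d(e,ze)$ for $z\in Z$, and $Z_0$ is discrete.

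Let $x\in W$ and $(x,w)\in\Gamma$, and take $z\in Z_0$ with $zw\in W$. We have $(x,zw)\in\overline\Pi$ and $d(zx,zw)<2$. Lemma \ref{lem:gap}, applied to nearby pairs of $\Pi$, gives $d(x,zw)\leq2$. So $z=1$ and $w\in W$. The equivalence relation generated by $\Gamma$ has open classes, hence $W=X$. Therefore $\Pi$ is dense.

Suppose that $R(x)=R(x')$ with $x\neq x'$. The points $w$ with $d(x',w)<2<d(x,w)$ form a non-empty open set. As $\Pi$ is dense and $G$-invariant, one of them satisfies $(x,w)\in\Pi$, against Lemma \ref{lem:gap}. So the idempotent $R$ is the identity and $Y=X$. We conclude with Proposition \ref{prop:core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:auto} the homomorphisms form a group $H$. Each $f\in H$ is continuous. Indeed $f$ is locally bounded, and if $x_m\to x$ and $f(x_m)\to f(x')$, then Lemma \ref{lem:walk} for $f$ and $f^{-1}$ shows that $d(w,x)<2$ implies $d(w,x')\leq2$. This forces $x'=x$.

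With the topology of pointwise convergence, $H$ is locally compact and $\sigma$-compact, its point stabilisers are compact, and its multiplication and its action are separately continuous. By Ellis's theorem \cite{ellis57}, $H$ is then a topological group acting continuously. A $\sigma$-compact locally compact group acting faithfully and transitively on a connected manifold is a Lie group \cite[Ch.~VI]{mz}. Since $H$ contains the transitive Lie group $G$, it acts smoothly for the usual structure of $X$. Its stabilisers being compact, it preserves a Riemannian metric.

The Levi-Civita connection of this metric differs from that of the symmetric space $X$ by a tensor of type $(1,2)$. The geodesic symmetries belong to $H$ \cite[\S2]{bosche}, so they preserve this tensor, which therefore vanishes. Thus each $f\in H$ maps every line $c_v$ affinely onto another such line. It preserves the distance $1$ along that line, hence all distances.
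\end{proof}

Combining this with \cite{bosche} we obtain the following.

\begin{cor}
Let $\C$ be a symmetric cone without half-line factor. The self-maps preserving one given Thompson distance are exactly the maps $x\mapsto g(x_1^{\pm1},\ldots,x_s^{\pm1})$ with $g\in\Aut(\C)$ and independent signs. Those preserving one given Hilbert distance are exactly the maps induced on rays by $x\mapsto g(x^{\pm1})$.
\end{cor}

\begin{rmk}
For the Thompson metric the hypothesis is necessary. On a cone $\R_{>0}\times\C_1$ this metric is the maximum of those of the two factors. So the map $(\exp t,x)\mapsto(\exp(\rho\lfloor t/\rho\rfloor),x)$ preserves the distance $\rho$ without being injective.
\end{rmk}

\section{Case of the Hilbert metric of an arbitrary cone}

In this section $X$ and $X'$ are the sets of rays of $\C$ and $\C'$, and $f:X\to X'$ is a continuous homomorphism. There is no longer a transitive group. As in \cite{lw,walsh18} we use Busemann functions instead, but we must first control the preimages of balls.

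Call $y'\in X'$ \emph{generic} if $f$ maps every neighbourhood of every point of $f^{-1}(y')$ onto a neighbourhood of $y'$. This holds outside the boundaries of the images of countably many compact balls. So generic points are dense, by Baire's theorem.

\begin{prop}\label{prop:balls}
The map $f$ is onto and $f(S(x))=S(fx)$ for all $x$. For every integer $m\geq1$, $d(x,y)\leq m$ implies $d(fx,fy)\leq m$. A generic point $y'$ has a single preimage $y$, and $f^{-1}(B(y',m))=B(y,m)$. In particular $|d(fx,fy)-d(x,y)|\leq2$ for all $x,y$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:degree}, $f|_{B(x)}$ has odd degree over $B(fx)$. So $f(B(x))\supset B(fx)$, $f(S(x))=S(fx)$, and $f$ is onto. Suppose $d(x,y)\leq1<d(fx,fy)$. Then some $w\in S(x)$ satisfies $d(fw,fy)>2$, against Lemma \ref{lem:walk}. So that lemma holds for $m=1$ too. Consequently, if $fy$ is generic, $d(x,y)<m$ implies $d(fx,fy)<m$.

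Two distinct preimages $x,y$ of a generic point are at distance at least $2$. Otherwise some $w\in S(x)$ would satisfy $d(w,y)<1$, and so $1=d(fw,fy)<1$. Thus each generic $y'\in B(fx)$ has exactly one preimage $\sigma_x(y')$ in $B(x)$.

The degree of $f|_{B(x)\cap B(y)}$ is constant over the convex set $B(fx)\cap B(fy)$. At a generic point it is odd if $\sigma_x$ and $\sigma_y$ agree there, and zero if they do not. Hence $\sigma_x$ and $\sigma_y$ agree either on all of their common domain or nowhere.

Let $z'\in B(fx)$, and let $z$ be a cluster value of $\sigma_x$ at $z'$. Then $f(z)=z'$ and $\sigma_z$ agrees with $\sigma_x$ somewhere, so they have the same germ at $z'$. Using this twice, we see that any germ of some $\sigma_x$ at any point of $B(z')$ is a germ of some $\sigma_z$ with $f(z)=z'$. The germs therefore form a covering space of $X'$, trivial over unit balls.

Since $X'$ is simply connected, each $\sigma_x$ extends to a unique global section of this covering. The section is a locally constant function of $x$, because $\sigma_x$ and $\sigma_y$ agree somewhere when $y$ is close to $x$. So all the $\sigma_x$ are restrictions of one map $\sigma$. It follows that $\sigma(y')$ is the only preimage of a generic $y'$, and that $d(fx,y')<1$ implies $d(x,\sigma y')<1$. A chain of generic points gives the same implication for any $m$.
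\end{proof}

\begin{defi}
A \emph{Busemann function} is a finite limit $b$ of a non-increasing sequence $d(\cdot,x_m)-m$, where $d(x_m,x_{m+1})\leq1$. Its \emph{horoballs} are the sets $\{b<t\}$. It is a \emph{singleton} if every Busemann function whose difference with $b$ is bounded differs from $b$ by a constant.
\end{defi}

These are the usual Busemann points, with an arbitrary constant added. We have $\{b<0\}=\bigcup_mB(x_m,m)$ and $d(\cdot,\{b<t\})=\max(b-t,0)$. For $z\neq0$ in $\partial\C$ and an extreme vector $\varphi$ of the closed dual cone with $\varphi(z)=0$, put
\[
b_{z,\varphi}(x)=\frac1\rho\log\big(\varphi(x)M(z,x)\big).
\]
We call $(z,\varphi)$ a \emph{flag} if $z$ is extreme too. We use the following facts, from \cite{walsh08}, \cite{lw} and \cite[\S\S4--5]{walsh18}. Each $b_{z,\varphi}$ is a Busemann function. Every Busemann function whose difference with it is bounded has the form $b_{\tilde z,\varphi}$. The singletons are exactly the functions $b_\alpha$, where $\alpha=(p_\alpha,\varphi_\alpha)$ is a flag.

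\begin{lemma}\label{lem:horo}
\begin{enumerate}
\item For every Busemann function $b'$ on $X'$ there is a Busemann function $b$ on $X$ such that $f^{-1}\{b'<m\}=\{b<m\}$ for all integers $m$.
\item For every flag $\alpha$ of $\C$ there is a flag $\alpha'$ of $\C'$ such that $b_{\alpha'}\circ f=\theta_\alpha\circ b_\alpha$, where $\theta_\alpha$ is continuous, non-decreasing and satisfies $\theta_\alpha(t+1)=\theta_\alpha(t)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Interpolate the points defining $b'$ by a $1$-Lipschitz path, and evaluate it at the times $m+1/m$. The limit is unchanged and the steps are now shorter than $1$. After a small perturbation the points are generic. By Proposition \ref{prop:balls}, their preimages define $b$.

(2) The images of the points defining $b_\alpha$ define a Busemann function $b'$ with $b'\circ f-b_\alpha$ bounded. Let $b''$ be a Busemann function with $b''-b'$ bounded. By (1), all horoballs of $b'$ and $b''$ pull back to horoballs of the singleton $b_\alpha$. As $f$ is onto, they are totally ordered by inclusion. So each $\{b''<t\}$ lies between $\{b'<t'\}$ and $\{b'\leq t'\}$ for some $t'$. Taking distances to these sets, we find that $b''-b'$ is constant on $\{b''>t\}$. Since $t$ is arbitrary, $b'$ is a singleton $b_{\alpha'}$.

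Its horoballs pull back to those of $b_\alpha$, so $b'\circ f$ is a non-decreasing function of $b_\alpha$. This function is onto, hence continuous, and it commutes with $t\mapsto t+1$ by (1).
\end{proof}

\begin{lemma}\label{lem:meet}
Consider finitely many horoballs $\{b_{z_i,\varphi_i}<t_i\}$, and the matrix $A_{il}=\exp(-\rho t_i)\varphi_i(z_l)$. If the horoballs have a common point, then every cyclic product $A_{i_1i_2}A_{i_2i_3}\cdots A_{i_ki_1}$ is less than $1$. If $A$ has spectral radius less than $1$, then they have a common point.
\end{lemma}
\begin{proof}
If $x$ is a common point, the numbers $a_i=1/M(z_i,x)$ satisfy $A_{il}a_l<a_i$. Conversely, if the spectral radius is less than $1$, take a positive vector $a$ with $Aa<a$. Then $\sum a_iz_i+\varepsilon x_0$ is a common point, for $x_0\in\C$ and small $\varepsilon>0$.
\end{proof}

For two horoballs the two conditions coincide, and we get
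\begin{equation}\label{eq:pair}
\rho\inf(b_{z,\varphi}+b_{q,\psi})=\log\big(\varphi(q)\psi(z)\big).
\end{equation}
Put $\kappa_{\alpha\beta}=\varphi_\alpha(p_\beta)\varphi_\beta(p_\alpha)$, and call two flags \emph{opposite} if $\kappa_{\alpha\beta}>0$. By \eqref{eq:pair}, $\alpha$ and $\beta$ are opposite if and only if $\alpha'$ and $\beta'$ are.

Every flag $(p,\varphi)$ has an opposite $(q,\psi)$. To find it, choose $w\in\partial\C$ with $p+w\in\C$, an extreme $\psi$ vanishing at $w$, and an extreme summand $q$ of $w$ with $\varphi(q)>0$.

\begin{prop}\label{prop:transl}
Every $\theta_\alpha$ is a translation.
\end{prop}
\begin{proof}
Call $\alpha$ \emph{good} if $\theta_\alpha$ is a translation. For finitely many flags, let $\Delta$ be the closure of the set of $(t_i)$ for which their horoballs meet. Since $f$ is onto, the product $\Theta$ of the maps $\theta_i$ sends $\Delta$ onto the corresponding set $\Delta'$.

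We also note that if $\Theta$ maps $\{\sum t_i\geq c\}$ onto $\{\sum t_i\geq c'\}$, then
\begin{equation}\label{eq:plane}
\sum t_i=c\quad\Longrightarrow\quad\sum\theta_i(t_i)=c'.
\end{equation}
When each $t_i$ with $i\geq2$ is the only preimage of $\theta_i(t_i)$, this follows by minimising the first coordinate. The general case follows by monotonicity, since each $\theta_i$ has only countably many values with several preimages.

For opposite flags we obtain that
\begin{equation}\label{eq:refl}
\theta_\alpha(t)+\theta_\beta(\rho^{-1}\log\kappa_{\alpha\beta}-t)\quad\text{is constant.}
\end{equation}
In particular a flag opposite to a good one is good. Call a pair of flags \emph{asymmetric} if exactly one of $\varphi_\alpha(p_\beta)$ and $\varphi_\beta(p_\alpha)$ vanishes.

\smallskip\noindent\textbf{Case one:} there is an asymmetric pair, say $\varphi_2(p_3)>0=\varphi_3(p_2)$. Let $(p_1,\varphi_1)$ be any flag opposite to the flag $\gamma=(p_2,\varphi_3)$. Apply Lemma \ref{lem:meet} to the three flags at $(t_1+2m,t_2-m,t_3-m)$, and let the integer $m$ tend to infinity. The cyclic products of length two tend to $0$. Exactly one of the two products of length three is non-zero, and it does not depend on $m$. So the sets $\Delta-(2m,-m,-m)$ converge to a half-space $\{\sum t_i\geq c\}$.

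The same holds for $\Delta'$. Indeed, the last two image flags are not opposite, so at most one product of length three is non-zero. One of them is non-zero, because the sum of the three Busemann functions is bounded below. As $\Theta$ is proper and commutes with integer translations, it maps the first half-space onto the second. Then \eqref{eq:plane} is Pexider's equation, so the three $\theta_i$ are affine, and their slope is $1$.

Thus every flag opposite to $\gamma$ is good, and so is every member of an asymmetric pair. Suppose that $\alpha$ is not good, and let $\beta$ be opposite to it. Then $\beta$ is not good either. Neither flag is opposite to $\gamma$ or asymmetric with it, so $\varphi_\alpha(p_2)=\varphi_\beta(p_2)=0$. But then $\alpha$ and the flag $(p_2,\varphi_\beta)$ form an asymmetric pair, a contradiction.

\smallskip\noindent\textbf{Case two:} there is no asymmetric pair. Not being opposite is then an equivalence relation. Indeed, if $\varphi_\alpha(p_\beta)=\varphi_\gamma(p_\beta)=0$, comparing $\gamma$ with the flag $(p_\beta,\varphi_\alpha)$ gives $\varphi_\alpha(p_\gamma)=0$. Looking at extreme rays, we see that the faces $\{\varphi_\alpha=0\}$ of the boundary sphere of $X$ are equal for equivalent flags and disjoint otherwise. These proper closed sets cover the sphere, which is connected. By Sierpi\'nski's theorem on partitions of continua, there are uncountably many classes.

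Suppose that $\alpha$ is not good. The periods of the continuous function $\theta_\alpha(t)-t$ then form a countable group. Suppose that $\beta$ and $\tilde\beta$ are both opposite to $\alpha$ and to $\gamma$. Four applications of \eqref{eq:refl} show that $\theta_\alpha(t+a)-\theta_\alpha(t)$ is constant for
\[
a=\frac1\rho\log\frac{\kappa_{\alpha\beta}\,\kappa_{\gamma\tilde\beta}}{\kappa_{\alpha\tilde\beta}\,\kappa_{\gamma\beta}}.
\]
Since $\theta_\alpha(t)-t$ is bounded, $a$ is one of its periods.

Choose flags $\beta_1,\ldots,\beta_k$ opposite to $\alpha$ whose tensors $p\otimes\varphi$ span those of all flags opposite to $\alpha$. When $\gamma$ is opposite to $\alpha$ and to all the $\beta_i$, the vector $(\kappa_{\gamma\beta_i})_i$ lies on one of countably many rays. So two inequivalent such flags $\gamma$ and $\tilde\gamma$ give proportional vectors. Now $\kappa_{\gamma\beta}$ is linear in $p_\beta\otimes\varphi_\beta$. Hence $\kappa_{\gamma\beta}$ is a fixed positive multiple of $\kappa_{\tilde\gamma\beta}$ for all $\beta$ opposite to $\alpha$. This fails for $\beta=\gamma$.
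\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Given distinct rays, choose representatives $x,y$ with $z=y-x\in\partial\C$, and an extreme $\varphi$ vanishing at $z$. Then
\begin{equation}\label{eq:dist}
b_{z,\varphi}(x)-b_{z,\varphi}(y)=d(x,y),
\end{equation}
and $b_{p,\varphi}(x)>b_{p,\varphi}(y)$ for every extreme summand $p$ of $z$. So singletons separate points, and $f$ is injective by Proposition \ref{prop:transl}. By invariance of domain and Proposition \ref{prop:balls}, $f^{-1}$ is a continuous homomorphism as well. In particular $b_\beta\circ f$ is a Busemann function for every flag $\beta$ of $\C'$.

Let $b'=b_{z,\varphi}$ be defined on $X'$, let $b$ be given by Lemma \ref{lem:horo}(1), and let $t\in\R$. The same lemma for $f^{-1}$ gives $f\{b<t\}=\{b''<t\}$, where $b''$ is a Busemann function with $b''-b'$ bounded. So $b''=b_{\tilde z,\varphi}$ for some $\tilde z$.

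By the formula for the distance to a horoball, two horoballs $\{b_1<t_1\}$ and $\{b_2<t_2\}$ meet exactly when $t_1+t_2>\inf(b_1+b_2)$. Hence, for every flag $\beta=(q,\psi)$ of $\C'$,
\[
\inf(b'+b_\beta)=\inf(b+b_\beta\circ f)=\inf(b''+b_\beta).
\]
By \eqref{eq:pair} this means $\varphi(q)\psi(\tilde z-z)=0$.

If $\tilde z\neq z$, a line of direction $\tilde z-z$ through a point of $\C'$ meets $\partial\C'$ at some $w$, and $\varphi(w)>0$. An extreme $\psi$ vanishing at $w$ and an extreme summand $q$ of $w$ with $\varphi(q)>0$ then contradict the last equality. So $\tilde z=z$ for every $t$, that is, $b'\circ f=b$. This function is $1$-Lipschitz, so \eqref{eq:dist} in $X'$ shows that $f$ does not increase distances. The same holds for $f^{-1}$.
\end{proof}

\begin{rmk}
By \cite{walsh18}, a self-map as in Theorem \ref{thm:B} is thus a projective transformation, or else the cone is symmetric and the map is a projective transformation composed with the inversion. The bound on the dimension is sharp. A two-dimensional cone gives the real line, on which $t\mapsto t+\varepsilon\sin(2\pi t/\rho)$ preserves the distance $\rho$.
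\end{rmk}

\begin{question}
For the Hilbert metric of a symmetric cone of dimension at least three that has a half-line factor, we have treated only continuous maps. Can continuity be dropped in this case too? It can for the cone over a triangle \cite{geher}. Our proof does not extend to it, since Lemma \ref{lem:section} already fails when there are two half-line factors.
\end{question}

\end{document}
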